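\documentclass[aps,onecolumn,showkeys]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}
\title{On the $p_T$-distribution of gluon production rate in a chromoelectric capacitor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The one-loop $p_T$-distribution of the gluon production rate is obtained for a constant chromoelectric field supported by two color charged plates at an arbitrary distance $L$. The color of the plates is dynamical, so the source is covariantly conserved and the rate is gauge invariant. We prove that at large $L$ the distribution is the sum of the Nayak--van Nieuwenhuizen volume term and a new surface term, with a remainder that vanishes in the integral norm. There is no term proportional to $\delta(p_T^2)$. The surface term includes exactly one unstable mode per plate and behaves as $(gE/p_T)\exp(-1-\pi p_T^2/2gE)$ at large $p_T$. Having half the Schwinger exponent, it dominates the hard part of the distribution.
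\end{abstract}
\keywords{quantum chromodynamics, effective action, Schwinger mechanism}
\maketitle

{\bf 1. Introduction}

The Schwinger mechanism \cite{schw} in a chromoelectric field is a standard model for the first stage of particle production in hadron collisions \cite{cash,review}. For a constant Abelian field Nayak and van Nieuwenhuizen \cite{nayak} obtained the transverse momentum distribution
\be
\IM{\cal L}(p_T)=\sum_\alpha\frac{gE_\alpha}{8\pi^3}\ln\big(1+e^{-\pi p_T^2/gE_\alpha}\big), \label{nvn}
\ee
where $\alpha$ runs over the positive roots and $E_\alpha=|\alpha\cdot E|$. Its integral is $\sum_\alpha g^2E_\alpha^2/96\pi$ \cite{yil}. Other calculations gave this total multiplied by $-11$ \cite{sch} or by $-23$ \cite{ambj1}. Pak \cite{pak} proposed to recover the last value by adding to (\ref{nvn}) a term proportional to $\delta(p_T^2)$, with a coefficient fixed by a choice of the branch of a logarithm. Following \cite{ambj2}, he stressed that the problem is ambiguous until the source of the field is specified.

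In the present paper we specify the source and solve the resulting problem at one loop. The source is a pair of thin plates whose color precesses in the fluctuating field. We find the distribution at every distance between the plates, with no freedom of analytic continuation, and prove that the singular term is absent. The distribution does acquire an additional term, but of a different kind: each plate is unstable against rotating its color and emitting a gluon. We count these unstable modes and find their contribution at small and large $p_T$.

\bigskip
{\bf 2. Gluon production rate and $p_T$-distribution}

Let us consider $SU(N_c)$ gluodynamics with color charges at rest,
\be
D^\mu F_{\mu\nu}=\delta_{\nu0}\,\rho,\qquad D_0\rho=0 . \label{ym}
\ee
The second relation is Wong's equation \cite{wong}, and it is forced by the first. In the background, two plates at $z=\pm\ell$, $\ell=L/2$, carry opposite uniform charges in the Cartan subalgebra. Fluctuations along this subalgebra are free, and different roots decouple. We treat one root at a time, orient it so that $\alpha\cdot E>0$, use units with $gE_\alpha=1$, and write $m=p_T$. The background field is then $F_{0z}=\varepsilon(z)$, equal to $1$ between the plates and to $0$ outside.

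For a fluctuation $W_\mu\propto e^{-i\omega t+imx^1}$ one has $D_0=-i\Pi$, where
\be
\Pi=\omega+\zeta(z),\qquad \zeta=z\ \ (|z|\le\ell),\qquad \zeta=\pm\ell\ \ (\pm z\ge\ell).
\ee
The linearized equations are
\be
D^\mu(D_\mu W_\nu-D_\nu W_\mu)-iW^\mu F_{\mu\nu}=\delta_{\nu0}\,\delta\rho,\qquad \Pi\,\delta\rho=-\varepsilon'W_0 . \label{lin}
\ee
The component $\psi=W_2$ decouples and obeys
\be
\psi''+(\Pi^2-m^2)\psi=0, \label{kg}
\ee
with $\psi,\psi'$ continuous. We label this polarization by $\sigma=0$.

For the other polarization, $\sigma=1$, we fix the gauge completely by $W_1=0$. This is possible for $m>0$. (In a transverse box the sector $m=0$ gives a rate independent of the area, so it drops out of the rate per unit area.) Put $W_z=iU$, $W_0=-V$ and $G=D_0W_z-W_0'$. The $\nu=1$ equation, the definition of $G$, and the $\nu=z,0$ equations read
\be
U'=\Pi V,\qquad V'=G-\Pi U,\qquad \Pi G=m^2U+\varepsilon V,\qquad G'-\delta\rho=m^2V-\varepsilon U . \label{sys}
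\ee
Differentiating the third equation gives $\Pi\,\delta\rho=\varepsilon'V$, which is the linearized Wong equation. Thus the system is consistent with gauge invariance, which it would not be for a frozen source.

Away from the plates, (\ref{sys}) shows that $\psi=G/\sqrt{m^4+\varepsilon^2}$ obeys (\ref{kg}) and that
\be
U\pm iV=\frac{\Pi G\pm iG'}{m^2\mp i\varepsilon}=e^{\pm i\arctan(\varepsilon/m^2)}\,(\Pi\psi\pm i\psi').
\ee
If $\Pi\ne0$ at a plate, the first three equations (\ref{sys}) form a system for $U,V$ with bounded coefficients there. Hence $U,V$ are continuous in the thin limit, however the plate is smoothed. Both polarizations are therefore described by (\ref{kg}), with the following condition at each plate:
\be
(\Pi\psi\pm i\psi')_{\rm out}=e^{\pm i\sigma\theta}\,(\Pi\psi\pm i\psi')_{\rm in},\qquad \theta=\arctan\frac1{m^2}. \label{junc}
\ee
Outside the plates $\psi$ is proportional to the amplitude of a free transverse gluon, with the same factor on both sides. For real $\omega$ the flux $j=\IM\bar\psi\psi'$ is conserved by (\ref{junc}).

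Let $k(X)=\sqrt{X^2-m^2}$ be the branch with $\IM k>0$ for $\IM X>0$, extended to real $X$ by continuity. Consider a wave that is outgoing beyond the right plate, where $\Pi=X$. By (\ref{junc}) its logarithmic derivative just inside the plate is
\be
u_\sigma(X)=ik-\frac{\sigma m^2}{m^2X+ik},\qquad k=k(X). \label{u}
\ee
Between the plates we use $y=\Pi$ as the variable, so that $\psi''+(y^2-m^2)\psi=0$. Let $M_\sigma(X)$ be the value of $\psi'/\psi$ at $y=0$ for the solution with $\psi'/\psi=u_\sigma(X)$ at $y=X$. In terms of the parabolic cylinder function
\be
\chi(y)=\frac{D_{-1/2-im^2/2}\big(\sqrt2\,e^{-i\pi/4}y\big)}{D_{-1/2-im^2/2}(0)},\qquad \tilde\chi(y)=\overline{\chi(\bar y)},
\ee
this solution is $\chi+c_\sigma\tilde\chi$, and
\be
M_\sigma=\frac{M_\infty+c_\sigma\overline{M}_\infty}{1+c_\sigma},\qquad
c_\sigma=-\frac{\chi'-u_\sigma\chi}{\tilde\chi'-u_\sigma\tilde\chi}\bigg|_{y=X},\qquad
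M_\infty=\chi'(0)=-2e^{-i\pi/4}\frac{\Gamma(\frac34+\frac{im^2}4)}{\Gamma(\frac14+\frac{im^2}4)} . \label{M}
\ee
Write $M_\infty=-a+ib$. The reflection formula and Stirling's formula for $\Gamma$ give
\be
a>0,\qquad b/a=e^{-\pi m^2/2},\qquad a/m\to1\quad(m\to\infty). \label{ab}
\ee

The wave outgoing to the left is obtained by the reflection $\psi(y)\to\overline{\psi(-\bar y)}$. Let $\Delta_\sigma(\omega)$ be the Wronskian of the two outgoing waves, normalized by $\psi=(m^2X+ik)^\sigma$ at the right plate and by its mirror image at the left one. It is analytic for $\IM\omega>0$ and continuous in $\omega,m,\ell$ up to the real axis. Its zeros are the solutions of
\be
M_\sigma(X)+\overline{M_\sigma(Y)}=0,\qquad X=\ell+\omega,\quad Y=\ell-\bar\omega , \label{disp}
\ee
and are symmetric under $\omega\to-\bar\omega$. The zeros $\omega_j$ with $\IM\omega_j>0$, counted with multiplicity, are the unstable modes.

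For real $\omega$ in the Klein zone, $X,Y>m$, we decompose the left outgoing wave into the right outgoing wave and its conjugate. Flux conservation gives the reflection coefficient $1+N_\sigma$, where
\be
N_\sigma(X,Y)=\frac{4\,\IM M_\sigma(X)\,\IM M_\sigma(Y)}{|M_\sigma(X)+\overline{M_\sigma(Y)}|^2} \label{N}
\ee
is the mean number of pairs. We put $f_\sigma=\ln(1+N_\sigma)$ for $X,Y>m$, and $f_\sigma=0$ otherwise.

As usual, the one-loop vacuum persistence probability $e^{-2\IM S}$ over a long time $T$ is defined as a product over normal modes. The Klein zone contains $T\,d\omega/2\pi$ states, each of which stays empty with probability $1/(1+N_\sigma)$ \cite{nik}. An unstable mode and its decaying partner form a two-dimensional inverted oscillator \cite{cp}, whose survival probability falls as $e^{-2T\,\IM\omega_j}$. Other modes do not contribute. The rate per unit area is therefore
\be
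\frac{2\,\IM S}{T\cdot{\rm Area}}=\sum_\alpha\int\frac{d^2p_T}{(2\pi)^2}\,w,\qquad
w(m,L)=\frac1\pi\sum_{\sigma}\int_0^{\ell}f_\sigma(X,L-X)\,dX+2\sum_j\IM\omega_j . \label{w}
\ee
Equations (\ref{u})--(\ref{w}) give the distribution at every $L$. It is non-negative, and it is gauge invariant because it involves only scattering coefficients and eigenfrequencies. We shall prove the following statements.

\medskip
(A) {\it There are no unstable modes with $\sigma=0$. For $\sigma=1$ there are at most two, and they obey $\IM\omega_j<1/2m$. There are exactly two if $0<m\le L/2$, and none if $m\ge L\ge4$.}

\medskip
(B) {\it For every $m>0$ the equation $M_1(X)=-\overline M_\infty$ has exactly one root with $\IM X>0$. Denote its imaginary part by $\gamma(m)$, and put $f_\infty=\ln(1+e^{-\pi m^2})$. Then
\be
w(m,L)=\frac L\pi f_\infty+s(m)+R(m,L),\qquad \lim_{L\to\infty}\int|R(m,L)|\,d^2m=0, \label{main}
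\ee
where $s$ is the integrable function
\be
s(m)=4\gamma(m)+\frac1\pi\sum_\sigma\int_0^\infty\big[f_\sigma(X,\infty)-f_\infty\big]\,dX \label{s}
\ee
and $M_\sigma(\infty)=M_\infty$.}

\medskip
(C) {\it One has
\be
\gamma(m)\sim\frac{\Gamma(1/4)^2}{8\,\Gamma(3/4)^2}\,m^3\quad(m\to0),\qquad
s(m)\sim4\gamma(m)\sim\frac{e^{-1-\pi m^2/2}}{m}\quad(m\to\infty). \label{asy}
\ee
Moreover, as $m\to\infty$, uniformly in $L\ge m+1$,}
\be
w(m,L)=(1+o(1))\,\frac{e^{-1-\pi m^2/2}}{m}+O\big(Le^{-\pi m^2}\big). \label{tail}
\ee

\bigskip
{\bf 3. Estimates for the outgoing waves}

We need two properties of $M_\sigma$, both uniform in $m$. Below, $C$ denotes absolute constants.

The first property concerns real $X\ge m$:
\be
\RE M_\sigma(X)<0,\qquad 0\le\IM M_\sigma(X)\le\frac{|\RE M_\sigma(X)|}{\cosh m^2-1}. \label{sign}
\ee
To prove it, put $h=|\psi|^2$. For $m<y\le X$ and $k=k(y)$ define
\be
P=\frac{|\psi'-ik\psi|^2}{k}=\frac{|\psi'|^2}k+kh-2j,\qquad \Psi=h'+\frac{2k^3}{y}P .
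\ee
Since $h''=2|\psi'|^2-2k^2h$, we have $P'=-(y/2k^3)h''$. Consequently $\Psi'=(2k^3/y)'P\ge0$. At the plate (\ref{u}) gives
\be
\frac{\Psi(X)}{h(X)}=-\frac{2\sigma m^6}{X(m^4X^2+k^2)}\le0,\qquad
\frac{j}{h(X)}=k\Big(1+\frac{\sigma m^2}{m^4X^2+k^2}\Big). \label{plate}
\ee
Thus $h'\le\Psi\le0$ on $(m,X]$, and $h'(m)\le0$. The last inequality also holds for $X=m$, where $u_\sigma=-\sigma/m$.

Under the barrier put $t=m-y$. Let $\varphi_1,\varphi_2$ be the solutions with data $(1,0)$ and $(0,1)$ at $t=0$. They are positive and increasing for $0<t\le m$, and $\varphi_1\dot\varphi_2-\dot\varphi_1\varphi_2=1$. From $\psi=\psi(m)\varphi_1-\psi'(m)\varphi_2$ and $h'(m)\le0$ we obtain, with $\varphi_{1,2}$ taken at $t=m$,
\be
-\tfrac12h'(0)\ \ge\ |\psi(m)|^2\varphi_1\dot\varphi_1+|\psi'(m)|^2\varphi_2\dot\varphi_2\ \ge\ 2j\,\dot\varphi_1\varphi_2 .
\ee
The middle expression is strictly positive. On $0\le y\le m/\sqrt2$ one has $m^2-y^2\ge m^2/2$, so comparison with a constant barrier gives $\dot\varphi_1\varphi_2\ge\sinh^2(m^2/2)$. Since $M_\sigma=(h'(0)/2+ij)/h(0)$, this proves (\ref{sign}).

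The second property concerns $\IM X\ge0$ and $r=\RE X>m$. There is an absolute constant $\delta_0>0$ such that
\be
|M_\sigma(X)-M_\infty|\le C\,b\,\delta\qquad\text{if}\qquad \delta\equiv r^{-1/2}(r-m)^{-3/2}\le\delta_0 . \label{lg}
\ee
We use the Liouville--Green theorem (\cite{olver}, Ch.~6, Theorem 11.1). It states that $\psi''+k^2\psi=0$ has solutions $k^{-1/2}e^{\pm i\Theta}(1+\epsilon_\pm)$, $\Theta=\int_m^yk\,dy$, with $|\epsilon_\pm|,|\epsilon_\pm'/k|\le e^{\cal V}-1$. Here ${\cal V}$ is the integral of $|k^{-1/2}(k^{-1/2})''|$ along a path from infinity on which $|e^{\pm i\Theta}|$ does not decrease.

For the upper sign we reach $X$ horizontally. For the lower sign we follow the real axis to $r$ and then go up. These paths are admissible because $\RE k,\IM k\ge0$ on them, and the two solutions are $\chi$ and $\tilde\chi$ up to conjugate constants. The integrand is at most $C|y+m|^{-1/2}|y-m|^{-5/2}$, so ${\cal V}\le C\delta$. Also $|k'/k^2|\le\delta$ at $X$. Hence $\chi'/\chi$ and $-\tilde\chi'/\tilde\chi$ are both $ik(1+O(\delta))$.

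The arguments of $X$ and $k$ differ by at most $\pi/4$. Therefore $|m^2X+ik|\ge m^2|X|/\sqrt2$, and $u_\sigma=ik(1+O(\delta))$ as well. It follows that $|c_\sigma|\le C\delta\,|e^{2i\Theta}|\le C\delta$. Finally $M_\sigma-M_\infty=-2ib\,c_\sigma/(1+c_\sigma)$, which gives (\ref{lg}).

\bigskip
{\bf 4. Unstable modes}

Let us first locate the modes. Eliminating $V$ and $G$ from (\ref{sys}) gives, on the whole line,
\be
\Big(\frac{U'}{\Pi^2}\Big)'+\Big(1-\frac{m^2}{\Pi^2}\Big)U=0 . \label{pb}
\ee
This is the Pridmore-Brown equation for sound in a shear flow \cite{pb}, with the color potential in the role of the velocity profile. The classical arguments of Howard and H{\o}iland \cite{how} therefore apply.

Multiplying (\ref{pb}) by $\bar U$ and integrating gives $\int\bar\Pi^2Q=\int|U|^2$, where $Q=(|U'|^2+m^2|U|^2)/|\Pi|^4$. Denote averages with the weight $Q$ by brackets. For $\IM\omega>0$ the imaginary part of this identity gives $\RE\omega=-\langle\zeta\rangle$. The real part then gives $|\omega|^2<\langle\zeta^2\rangle$. The same argument applies to (\ref{kg}) with the weight $|\psi|^2$. Thus
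\be
|\omega_j|<\ell\quad(\sigma=1),\qquad |\omega_j|^2+m^2<\ell^2\quad(\sigma=0). \label{semi}
\ee
Multiplying (\ref{pb}) by $\Pi\bar U$ instead, we find
\be
\IM\omega\int\Big(\frac{|U'|^2+m^2|U|^2}{|\Pi|^2}+|U|^2\Big)dz=\IM\int\frac{\varepsilon\,\bar UU'}{\Pi^2}\,dz
\le\frac1{2m}\int\frac{|U'|^2+m^2|U|^2}{|\Pi|^2}\,dz .
\ee
This proves $\IM\omega_j<1/2m$.

Next, $\Delta_\sigma$ has no real zeros when $\ell\ge m$. By symmetry we may take $X\ge Y$. If $Y\ge m$, both terms in (\ref{disp}) have negative real parts by (\ref{sign}). If $Y<m$, then $X>m$ and the right outgoing wave has $j>0$. The left one has $j=0$ for $|Y|\le m$, where its data are real. It has $j<0$ for $Y<-m$, where $k<0$ in the flux formula (\ref{plate}). So the two waves cannot be proportional.

By (\ref{semi}) and the argument principle, the number of unstable modes of each polarization is then constant in the region $\ell\ge m>0$. For $\sigma=0$ this number vanishes when $\ell\le m$ by (\ref{semi}), and so it vanishes always.

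For $\sigma=1$ we bound the number of modes by an argument of Pontryagin type \cite{pont}. On functions that may jump at the plates, consider the sesquilinear form with diagonal values
\be
{\cal T}_\omega[\psi]=\int\big(|\psi'|^2+(m^2-\Pi^2)|\psi|^2\big)dz+(\Pi B)\big|_{z=-\ell}-(\Pi B)\big|_{z=\ell},
\ee
\be
B=m^2\big(|\psi_{\rm in}|^2+|\psi_{\rm out}|^2\big)-2\sqrt{1+m^4}\;\RE\bar\psi_{\rm in}\psi_{\rm out}.
\ee
The form $B$ has one positive and one negative direction. Condition (\ref{junc}) can be written as
\be
\sin\theta\,\psi'_{\rm in}=\Pi(\cos\theta\,\psi_{\rm in}-\psi_{\rm out}),\qquad
\sin\theta\,\psi'_{\rm out}=\Pi(\psi_{\rm in}-\cos\theta\,\psi_{\rm out}).
\ee
Integration by parts then shows that an unstable mode obeys ${\cal T}_{\omega_j}[\phi,\psi_j]=0$ for all $\phi$.

Fix a real $\omega_0$ and put $\lambda=\omega-\omega_0$. Then ${\cal T}_\omega={\cal T}_{\omega_0}+\lambda{\cal T}'-\lambda^2(\cdot,\cdot)$ with Hermitian ${\cal T}_{\omega_0}$ and ${\cal T}'$. Eliminating ${\cal T}'$ between the equations for two modes, equal or not, gives
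\be
(\bar\lambda_i-\lambda_j)\Big\{{\cal T}_{\omega_0}[\psi_i,\psi_j]+\bar\lambda_i\lambda_j(\psi_i,\psi_j)\Big\}=0 . \label{neutral}
\ee
The first factor is nonzero. Hence the form ${\cal E}[\psi,\phi]={\cal T}_{\omega_0}[\psi]+\|\phi\|^2$ vanishes on the span of the pairs $(\psi_j,\lambda_j\psi_j)$.

At a zero of order $n$ the two outgoing waves can be joined up to $O((\omega-\omega_j)^n)$. Differentiating (\ref{neutral}) then adds the first $n-1$ derivatives of the pair to the span. All these vectors are independent, as their behavior $z^pe^{ikz}$ at $z>\ell$ shows. So the number of modes cannot exceed the codimension of any subspace on which ${\cal E}$ is positive definite.

If $m\ge\ell$, take $\omega_0=0$. The integral in ${\cal T}_0$ is positive, and one linear condition at each plate makes the plate terms non-negative. There are thus at most two modes for $m\ge\ell$. Since the number is constant for $m\le\ell$, the bound holds for all $m$.

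If $m\ge L$, take $\omega_0=\ell$. The left plate term vanishes, so there is at most one mode, and by symmetry it has $\RE\omega=0$. For $L\ge4$ this is impossible. Indeed, with $X=\ell+\omega$ and $q=\sqrt{m^2-X^2}$ one has $\RE q\ge\sqrt3\,m/2>1$ and $|X-q/m^2|\ge\ell-2/m>1$. Therefore $u_1=-q-1/(X-q/m^2)$ has a negative real part. So $h=|\psi|^2$ decreases at the right plate and, by reflection, increases at the left one. This contradicts $h''=2|\psi'|^2+2\RE(m^2-\Pi^2)h\ge0$.

It remains to construct two modes at large $m$. Put $X=\eta/m$. Near $\eta=1/2$ the function $F_m(\eta)=M_1(\eta/m)/m$ is analytic, and it is real for real $\eta$. As $m\to\infty$, we have $u_1/m\to\tau=\eta/(1-\eta)$, and in the variable $my$ the equation tends to $\psi''=\psi$. Hence, uniformly near $\eta=1/2$,
\be
F_m(\eta)\to F(\eta)=\frac{\tau-\tanh\eta}{1-\tau\tanh\eta},\qquad F(\tfrac12)=1,\qquad F'(\tfrac12)=4e . \label{F}
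\ee
For large $m$ the inverse $F_m^{-1}$ exists in a fixed neighborhood of $1$, and (\ref{disp}) becomes
\be
\eta=F_m^{-1}\Big(-\overline{M_1(L-\bar\eta/m)}\big/m\Big). \label{fix}
\ee
Let $\eta_*=F_m^{-1}((a+ib)/m)$. By (\ref{ab}) and (\ref{F}), $\eta_*\to1/2$ and $\IM\eta_*\sim b/4em$.

Suppose that $L\ge m+2m^{-1/4}$. For $\eta$ in the disk $|\eta-\eta_*|\le\frac12\IM\eta_*$, estimate (\ref{lg}) applies to $L-\bar\eta/m$ with $\delta\le m^{-1/8}$. The right side of (\ref{fix}) then lies within $O(m^{-1/8})\,\IM\eta_*$ of $\eta_*$. It maps the disk into itself, and so it has a fixed point. This gives a mode near $\omega=-\ell+1/2m$, and reflection gives a second one. Both have
\be
\IM\omega_j=(1+o(1))\,\frac{e^{-1-\pi m^2/2}}{4m}\qquad(m\to\infty), \label{rate}
\ee
uniformly in $L\ge m+2m^{-1/4}$. By the bound just proved there are no others. Taking $\ell=m$ shows that the constant number of modes in the region $\ell\ge m$ is two. This completes the proof of (A).

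\bigskip
{\bf 5. The limit of constant field}

Let us start with the unstable modes at fixed $m$ and $L\to\infty$. Choose a mode with $\RE\omega\le0$. Then $\RE Y\ge\ell$, so $M_1(Y)\to M_\infty$. By (A) and (\ref{semi}), $0<\IM X<1/2m$ and $\RE X>0$. Moreover $\RE X$ stays bounded, since otherwise (\ref{disp}) and (\ref{lg}) would give $a=0$. Every limit point of $X$ therefore solves $M_1(X)=a+ib$.

This equation has no real roots. For $X\ge m$ the real part has the wrong sign by (\ref{sign}), and for $X<m$ the flux is not positive. So it has a root with $\IM X>0$. Conversely, by Hurwitz's theorem each such root produces a mode at large $L$, together with a distinct mirror image. By (A) the root is unique and simple, and $2\sum_j\IM\omega_j\to4\gamma(m)$.

The convergence also holds in the integral norm. Fix a large $m_0$. For $m\le m_0$ the sum is bounded by $2/m$, which is integrable with respect to $d^2m$. For $m\ge m_0$ and $m+2m^{-1/4}\le L$ it is bounded by $Ce^{-\pi m^2/2}$, by (\ref{rate}). For $m\ge L$ it vanishes. The remaining interval of $m$ has length $O(L^{-1/4})$, and by the bound $2/m$ it contributes $O(L^{-1/4})$. Dominated convergence proves the claim.

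Now consider the first term in (\ref{w}). After subtraction of $Lf_\infty/\pi$ it equals
\be
\frac1\pi\sum_\sigma\int_0^\ell\big[f_\sigma(X,L-X)-f_\infty\big]\,dX . \label{cont}
\ee
Write $M_\sigma(X)=-a_1+ib_1$ and $M_\sigma(Y)=-a_2+ib_2$, with $Y=L-X\ge X$. Then
\be
N_\sigma=\frac{4b_1b_2}{(a_1+a_2)^2+(b_1-b_2)^2}\le\min\Big\{\frac{b_1b_2}{a_1a_2},\ \frac{4b_2^2}{a_2^2}+\frac{2b_2}{a_2}\Big\}. \label{Nb}
\ee
Here we used $a_1,a_2>0$ and $b_1\le b_2+|b_1-b_2|$. Fix a sufficiently large absolute constant $K$, and let $\ell\ge K+2$. There are three cases.

If $X\ge2m+K$, then (\ref{lg}) applies to both $X$ and $Y$ with $\delta\le3/X^2$. Since $b\le a$, it gives $N_\sigma=e^{-\pi m^2}(1+O(X^{-2}))$.

If $X<2m+K$ and $m\ge1$, the first bound in (\ref{Nb}) and (\ref{sign}) give $N_\sigma\le(\cosh m^2-1)^{-2}$.

If $X<2m+K$ and $m<1$, then $Y\ge2m+K$. Hence $b_2/a_2\le2$ by (\ref{lg}), and the second bound gives $N_\sigma\le20$.

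Altogether, uniformly in $L$,
\be
|f_\sigma(X,L-X)-f_\infty|\le C\begin{cases}e^{-2m^2},&0<X<2m+K,\\ e^{-\pi m^2}X^{-2},&X\ge2m+K.\end{cases} \label{dom}
\ee
The right side is integrable with respect to $dX\,d^2m$. By (\ref{lg}), $f_\sigma(X,L-X)\to f_\sigma(X,\infty)$ pointwise. So (\ref{cont}) converges in the integral norm to the second term of (\ref{s}), which proves (B).

By (\ref{dom}), both (\ref{cont}) and its limit are $O(me^{-2m^2})$ at large $m$. Since $2>\pi/2$, they are negligible compared with (\ref{rate}). This proves (\ref{tail}) and the second part of (\ref{asy}).

For small $m$ put $k=m^2\kappa$ and $X=m\sqrt{1+m^2\kappa^2}$. Let $v(y)$ be the logarithmic derivative of the solution with $v(0)=-\overline M_\infty$. The equation $M_1(X)=-\overline M_\infty$ becomes
\be
im^2\kappa-\frac1{X+i\kappa}=v(X).
\ee
At $m=0$ it has the simple root $\kappa_0=i/v(0)=e^{i\pi/4}\,\Gamma(1/4)/2\Gamma(3/4)$. By the implicit function theorem the root persists at small $m$, and $\IM X\sim\frac12m^3\,\IM\kappa_0^2>0$. This completes the proof of (C).

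Restoring the units, (\ref{main}) gives the imaginary part of the effective action per unit time and volume:
\be
\IM{\cal L}(p_T)=\sum_\alpha\bigg[\frac{gE_\alpha}{8\pi^3}\ln\big(1+e^{-\pi p_T^2/gE_\alpha}\big)
+\frac{\sqrt{gE_\alpha}}{8\pi^2L}\;s\Big(\frac{p_T}{\sqrt{gE_\alpha}}\Big)\bigg]+o(1/L). \label{final}
\ee
The error is measured in the norm $\int|\cdot|\,d^2p_T$. No weight can therefore concentrate at $p_T=0$, and the coefficient of $\delta(p_T^2)$ is zero. The total is
\be
\IM{\cal L}_{tot}=\sum_\alpha\bigg[\frac{g^2E_\alpha^2}{96\pi}+\frac{(gE_\alpha)^{3/2}}{8\pi^2L}\int s(m)\,d^2m\bigg]+o(1/L).
\ee

\bigskip
{\bf 6. Consistency with the Coulomb limit}

The condition (\ref{junc}) can be checked in a weak field. Let $L\to0$ with $mL$ and $m\omega$ fixed. Then $M_1/m$ tends to the function $F$ of (\ref{F}), which satisfies $(1+F)/(1-F)=e^{-2\eta}/(1-2\eta)$. Equation (\ref{disp}) becomes
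\be
\big(1-2m(\ell+\omega)\big)\big(1-2m(\ell-\omega)\big)=e^{-2mL}. \label{coul}
\ee
In this limit radiation is negligible, so the same result should follow from Coulomb's law alone. Charge fluctuations $\rho_\pm$ on the plates create the potentials $W_0(\pm\ell)=(\rho_\pm+e^{-mL}\rho_\mp)/2m$. Wong's equation reads $(\omega\pm\ell)\rho_\pm=\pm W_0(\pm\ell)$. The determinant of these two equations is indeed (\ref{coul}). In ordinary units,
\be
\omega^2=\Big(\frac{gE_\alpha}{2p_T}\Big)^2\Big[(1-p_TL)^2-e^{-2p_TL}\Big].
\ee
This is Rayleigh's dispersion relation for the Kelvin--Helmholtz instability of a shear layer \cite{ray}. Here it describes the exchange of color between the plates.

The angle in (\ref{junc}) also shows what becomes of the terms from which the singular contribution was extracted in \cite{pak}. These terms are
\be
\ln(p_T^2+igE_\alpha)-\ln(p_T^2-igE_\alpha)=2i\theta .
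\ee
In the capacitor $\theta$ is a real rotation angle, fixed by the field equations. It tends smoothly to $\pi/2$ as $p_T\to0$, and adding a multiple of $2\pi$ to it changes nothing. At fixed $X\ne0$, (\ref{u}) gives $u_1-u_0\to0$ in this limit, as rotational symmetry about the $z$-axis requires.

\bigskip
{\bf 7. Conclusion}

The volume term in (\ref{final}) is the result of \cite{nayak}. Later calculations of gluon production in prescribed homogeneous or expanding fields include \cite{later}. The capacitor has been solved for scalars and fermions \cite{scalar}, and our $\sigma=0$ sector is the scalar problem. A boundary contribution to gluon production was found recently in \cite{wall}, for a field parallel to a wall which is not its source. The classical stability of static Yang--Mills sources has a long history \cite{class}. In particular, Sikivie showed that Abelian fields are unstable when $gEL^2$ is large, whereas the modes in (A) exist at every value of $gEL^2$. In fluid mechanics, equation (\ref{pb}) with a linear profile is known to be solvable in special functions, and its unstable modes have been studied numerically \cite{shear}. To our knowledge, the gluon distribution with a conserved source, the exact count (A), and the surface term in (B) and (C) are new.

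We have shown that the distribution for this source is non-negative at every $L$ and has no singular part as $L\to\infty$. Thus the negative totals of \cite{sch,ambj1,pak} do not describe its decay. The correction to (\ref{nvn}) is most important at large $p_T$ rather than at $p_T=0$. In the bulk a pair has to tunnel from $\Pi=-p_T$ to $\Pi=p_T$. Near a plate one member of the pair is replaced by a rotation of the color of the plate, which has $\Pi\approx0$, so only half of the barrier remains. By (\ref{tail}), this process dominates once $p_T^2$ exceeds about $(gE_\alpha/\pi)\ln(gE_\alpha L^2)$. It persists almost up to $p_T=gE_\alpha L$, twice the kinematic limit for gluon pairs.

These results hold at one loop, for thin plates held at rest, with $T\to\infty$ taken before $L\to\infty$. At finite coupling the growing modes eventually become nonlinear, and we have not treated that stage. It would be interesting to see whether the halved exponent survives for the receding sources of a heavy ion collision.

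\end{document}
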